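\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential bases in Sobolev spaces]
{A short proof of the Ivanov--Kalton theorem on exponential bases in
Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Ivanov and Kalton showed that every unconditional basis of exponentials in
$L^2(-\pi,\pi)$ has two critical indices $0<s_0\le s_1<1$. It remains an
unconditional basis of $H^s$ for $0\le s<s_0$, it is an unconditional basis
of a closed hyperplane for $s_1<s\le1$, and it is not an unconditional
basic sequence for $s_0\le s\le s_1$. We give an elementary proof of this
theorem, including the formulas for the indices and the underlying result
on interpolation of subspaces. It uses no Fredholm theory, Paley--Wiener
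spaces or Muckenhoupt weights.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of
S.~Ivanov and N.~Kalton \cite{IK} on exponential bases in Sobolev spaces.

Section \ref{interp} treats its abstract ingredient. Given a Banach couple
$(X_0,X_1)$ and a closed hyperplane $Y_0$ of $X_0$, one asks when
$[Y_0,X_1]_{\theta,p}$ is closed in $[X_0,X_1]_{\theta,p}$. By
\cite[Theorem 2.1]{IK} this happens exactly when $\theta$ lies outside a
certain interval $[\sigma_0,\sigma_1]$.

The question goes back to Lions and Magenes \cite{LM}. As reported in
\cite{IK}, L\"ofstr\"om \cite{L1,L2} had answered it for
$\theta\ne\sigma_0,\sigma_1$. Astashkin and Sunehag \cite{AS} later reduced
a more general problem to the result of \cite{IK}. Further extensions,
based on invertible and Fredholm operators between couples, are in
\cite{ACK,AKM}. Recently Audiard \cite{Au} has considered subspaces of
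infinite codimension with a single critical index.

We turn to exponentials. Write $e_z(x)=e^{izx}$, $L^2=L^2(-\pi,\pi)$ and
$H^s=H^s(-\pi,\pi)$. Nonzero vectors $f_n$ of a Hilbert space form an
{\it unconditional basic sequence} if $\|\sum a_nf_n\|^2$ is uniformly
comparable to $\sum|a_n|^2\|f_n\|^2$ for finite sums. They are then an
{\it unconditional basis} of their closed span, and a {\it Riesz basis} of
it if the norms $\|f_n\|$ are also bounded above and below.

The unconditional bases of exponentials in $L^2$ are described by a
Muckenhoupt condition \cite{KNP,Mi}, and Lyubarskii and Seip \cite{LS}
found a criterion of the same kind that applies to $H^s$. Russell \cite{R}
proved that a Riesz basis of exponentials in $L^2$ is an unconditional
basis of a hyperplane in $H^1$. Ivanov \cite{I96,I99} proposed to
interpolate between this hyperplane and $L^2$, and this plan led to the
following result.

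\begin{Thm}[Ivanov--Kalton]\label{main}
Let $(e_{\lambda_n})_{n\in\mathbb Z}$ be an unconditional basis of $L^2$.
There are numbers $0<s_0\le s_1<1$ such that, for $0\le s\le1$, this family
\begin{enumerate}
\item is an unconditional basis of $H^s$ if and only if $s<s_0$;
\item is an unconditional basis of a closed subspace of codimension one in
$H^s$ if and only if $s>s_1$;
\item is not an unconditional basic sequence in $H^s$ if $s_0\le s\le s_1$.
\end{enumerate}
Put $\delta_n=\Re\lambda_n-n$. If $(\lambda_n-n)$ is bounded, or more
generally if
\begin{equation}\label{hyp}
\sup_n|\delta_n|<\infty\quad\text{and}\quad
\sum_{n\ne0}\frac{(\Im\lambda_n)^2}{n^2}<\infty,
\end{equation}
then
\begin{equation}\label{formulas}
\begin{aligned}
s_0&=\frac12-\lim_{\tau\to\infty}\sup_{t\ge1}\frac1{\log\tau}
\sum_{t<|n|\le\tau t}\frac{\delta_n}n,\\
s_1&=\frac12-\lim_{\tau\to\infty}\inf_{t\ge1}\frac1{\log\tau}
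\sum_{t<|n|\le\tau t}\frac{\delta_n}n.
\end{aligned}
\end{equation}
\end{Thm}

This statement contains Theorem 1.4 of \cite{IK}, together with the more
general Theorems 4.2, 4.9 and 4.10 from which it is derived there. The
only complete earlier proof known to us is that of \cite{IK}. We keep its
plan and replace its three main steps.

First, the interpolation theorem is obtained in \cite{IK} from the spectral
theory of a weighted shift, and the critical values are reached through the
stability of the Fredholm index. We prove necessity, critical values
included, by testing the norms on differences of two vectors. For
sufficiency we use a known telescoping argument, in the form given in
\cite[Section 3]{Au}, which builds on L\"ofstr\"om's work.

Second, one has to estimate the functional that annihilates the
exponentials. In \cite{IK} this takes an integral formula, a Blaschke-type
bound, a perturbation lemma for infinite products and an orthogonal
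decomposition of $H^1$. We read the estimate off a single identity for the
basis coefficients, (\ref{identity}) below.

Third, the inequalities $s_0>0$ and $s_1<1$ are deduced in \cite{IK} from
the criterion of \cite{LS}, the self-improvement of $A_2$ weights and
weighted bounds for the Hilbert transform. Here they follow from the fact
that $e^{tx}$ and $e^{-tx}$ are nearly orthogonal.

Besides elementary functional analysis and the basic properties of the real
method, we use Hadamard's factorization theorem and two standard identities
(see \cite[Chapter 1]{LM} and \cite[Theorem 5.4.1]{BL}): for $0<s<1$,
\begin{equation}\label{standard}
[H^1,L^2]_{1-s,2}=H^s,\qquad
[\ell_2(\omega),\ell_2]_{1-s,2}=\ell_2(\omega^s),
\end{equation}
where $\ell_2(\omega)$ has the norm $(\sum\omega_n|a_n|^2)^{1/2}$ and
$\omega_n>0$. Constants implied by $\lesssim$ and $\asymp$ may depend on
the fixed data: the couple, the functional, the basis and the exponents
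$\theta,p,s$.

\section{Interpolation of subspaces}\label{interp}

Let $(X_0,X_1)$ be a Banach couple, let $\psi\in X_0^*$ be nonzero on
$X_0\cap X_1$, and put $Y_0=\ker\psi$. Write
$$
K(t,x)=\inf\{\|a\|_0+t\|b\|_1:\ x=a+b,\ a\in X_0,\ b\in X_1\},
$$
and let $K_Y(t,x)$ be the same infimum with $a\in Y_0$. Fix $0<\theta<1$
and $1\le p<\infty$. The space $X_\theta=[X_0,X_1]_{\theta,p}$ is normed by
the $\ell_p$-norm of $(2^{-k\theta}K(2^k,x))_{k\in\mathbb Z}$. Replacing
$K$ by $K_Y$ gives $Y_\theta=[Y_0,X_1]_{\theta,p}$, which embeds
continuously in $X_\theta$. By the open mapping theorem, $Y_\theta$ is
closed in $X_\theta$ if and only if the two norms are equivalent on
$Y_\theta$.

The answer depends only on the function
\begin{equation}\label{w}
w(t)=\inf\{\|u\|_0+t\|u\|_1:\ u\in X_0\cap X_1,\ \psi(u)=1\}.
\end{equation}
It is positive and nondecreasing, and $w(t)/t$ is nonincreasing. Define
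$$
\sigma_0=\lim_{\tau\to\infty}\inf_{t\ge1}
\frac{\log(w(\tau t)/w(t))}{\log\tau},\qquad
\sigma_1=\lim_{\tau\to\infty}\sup_{t\ge1}
\frac{\log(w(\tau t)/w(t))}{\log\tau}.
$$
The limits exist by super- and subadditivity, and
$0\le\sigma_0\le\sigma_1\le1$. In the setting of \cite{IK} one has
$1/w(t)\asymp K(1/t,\psi;X_0^*,X_1^*)$, so these are the indices used
there.

\begin{Thm}\label{abstract}
\begin{enumerate}
\item If $\theta>\sigma_1$, then $Y_\theta=X_\theta$.
\item If $\theta<\sigma_0$, then $Y_\theta$ is closed and of codimension
one in $X_\theta$.
\item For all other $\theta$, the space $Y_\theta$ is not closed in
$X_\theta$.
\end{enumerate}
\end{Thm}

The three conclusions exclude one another, so the converses hold too.

Put $v_k=2^{-k\theta}w(2^k)$. Since $w(t)\le w(2t)\le2w(t)$, we may restrict
$t$ and $\tau$ to powers of $2$ in the definition of the indices. Thus
$\theta>\sigma_1$ if and only if, for some $0<r<1$,
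\begin{equation}\label{decay}
v_n\lesssim r^{n-m}v_m\qquad(0\le m\le n),
\end{equation}
and $\theta<\sigma_0$ if and only if, for some $0<r<1$,
\begin{equation}\label{growth}
v_m\lesssim r^{n-m}v_n\qquad(0\le m\le n).
\end{equation}
The next lemma detects this alternative. Its passage from sums to geometric
rates is classical; compare \cite{BS}.

\begin{Lem}\label{dich}
Suppose that $\sum_{k=m}^nv_k^p\le C(v_m^p+v_n^p)$ whenever $0\le m\le n$.
Then (\ref{decay}) or (\ref{growth}) holds.
\end{Lem}

\begin{proof}
If $\inf_{k\ge0}v_k=0$, let $n\to\infty$ along a sequence on which
$v_n\to0$. This gives $R_m:=\sum_{k\ge m}v_k^p\le Cv_m^p$. Hence
$R_{m+1}\le(1-1/C)R_m$, and
$v_n^p\le R_n\le C(1-1/C)^{n-m}v_m^p$.

If $\inf_{k\ge0}v_k>0$, take $m=0$ to get
$S_n:=\sum_{k=0}^nv_k^p\le C'v_n^p$. Hence $S_{n-1}\le(1-1/C')S_n$, and
$v_m^p\le S_m\le C'(1-1/C')^{n-m}v_n^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
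For $k\in\mathbb Z$ choose $u_k\in X_0\cap X_1$ with $\psi(u_k)=1$ and
$\|u_k\|_0+2^k\|u_k\|_1\le2w(2^k)$. Then
$K(2^j,u_k)\le2\min(1,2^{j-k})w(2^k)$, so $\|u_k\|_{X_\theta}\lesssim v_k$.

We begin with (3). Suppose that $Y_\theta$ is closed. For $0\le m\le n$ the
vector $x=u_m-u_n$ belongs to $Y_0\cap X_1$, and so
$\|x\|_{Y_\theta}\lesssim\|x\|_{X_\theta}\lesssim v_m+v_n$. If $x=a+b$ with
$a\in Y_0$ and $b\in X_1$, then $u=u_m-a=u_n+b$ is a competitor in
(\ref{w}). Therefore $w(t)\le\|u_m\|_0+t\|u_n\|_1+K_Y(t,x)$. At $t=2^k$
this yields
$$
v_k\le2\cdot2^{-(k-m)\theta}v_m+2\cdot2^{-(n-k)(1-\theta)}v_n
+2^{-k\theta}K_Y(2^k,x).
$$
Taking $\ell_p$-norms over $m\le k\le n$ gives the hypothesis of Lemma
\ref{dich}. Thus $\theta>\sigma_1$ or $\theta<\sigma_0$, which proves (3).

For (1) and (2), let $x\in X_\theta$ and
$\kappa_k=2^{-k\theta}K(2^k,x)$. Choose decompositions $x=a_k+b_k$ with
$\|a_k\|_0+2^k\|b_k\|_1\le2K(2^k,x)$, and put $\alpha_k=\psi(a_k)$. From
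$x=(a_k-\alpha_ku_k)+(b_k+\alpha_ku_k)$ we get
$$
2^{-k\theta}K_Y(2^k,x)\le2\kappa_k+2v_k|\alpha_k|.
$$
For $k\le0$ we have $v_k|\alpha_k|\le2w(1)\|\psi\|\kappa_k$. So
$x\in Y_\theta$ as soon as $(v_k\alpha_k)_{k\ge0}\in\ell_p$. Moreover,
(\ref{w}) applied to $a_{k+1}-a_k=b_k-b_{k+1}$ gives
\begin{equation}\label{increments}
v_k|\alpha_{k+1}-\alpha_k|\le6\kappa_k.
\end{equation}

If (\ref{decay}) holds, summing the increments from $0$ gives
$$
v_k|\alpha_k|\lesssim r^k|\alpha_0|+\sum_{0\le j<k}r^{k-j}\kappa_j
\qquad(k\ge0).
$$
The right side is in $\ell_p$ by Young's inequality. This proves (1).

If (\ref{growth}) holds, then $1/v_k\lesssim r^k$ for $k\ge0$. By
(\ref{increments}), $\tilde\psi(x)=\lim_{k\to\infty}\alpha_k$ exists, and
$|\tilde\psi(x)|\lesssim\|x\|_{X_\theta}$. Any decompositions
$x=a_k'+b_k'$ with $\|a_k'\|_0+2^k\|b_k'\|_1=O(2^{k\theta})$ as
$k\to\infty$ give the same limit, because $\psi(a_k-a_k')=O(1/v_k)$ by
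(\ref{w}). Hence $\tilde\psi$ is linear, vanishes on $Y_\theta$, and agrees
with $\psi$ on $X_0\cap X_1$. In particular $\tilde\psi\ne0$. If
$\tilde\psi(x)=0$, summing the increments from infinity gives
$$
v_k|\alpha_k|\lesssim\sum_{j\ge k}r^{j-k}\kappa_j\qquad(k\ge0),
$$
which is again in $\ell_p$. So $Y_\theta=\ker\tilde\psi$, proving (2).
\end{proof}

\section{Sobolev spaces}\label{sob}

In this section we reduce Theorem \ref{main} to the study of $w$. Let
$\|\cdot\|$ be the norm of $L^2$, let $D=-i\,d/dx$, and give $H^1$ the norm
$(\|f\|^2+\|Df\|^2)^{1/2}$. Fix an unconditional basis $(e_{\lambda_n})$ of
$L^2$ and put $\varphi_n=e_{\lambda_n}/\|e_{\lambda_n}\|$. Every $f\in L^2$
has an expansion
\begin{equation}\label{riesz}
f=\sum_nc_n(f)\varphi_n,\qquad\|f\|^2\asymp\sum_n|c_n(f)|^2.
\end{equation}
For $0\le s\le1$ let $E^s$ be the Hilbert space of those $f\in L^2$ for
which
$$
\|f\|_{E^s}^2=\sum_n(1+|\lambda_n|)^{2s}|c_n(f)|^2<\infty.
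$$
The $\varphi_n$ form an orthogonal basis of each $E^s$.

We first find points $\pm it$ far from the frequencies. When $\Im\lambda_n$
is bounded every large $t$ will do, so the lemma matters only in the
unbounded case.

\begin{Lem}\label{adm}
There is $\varepsilon>0$ such that every interval $[T,2T]$ with $T\ge1$
contains a number $t$ satisfying, for both signs and all $n$,
\begin{equation}\label{far}
|\lambda_n\pm it|\ge\varepsilon(|\lambda_n|+t).
\end{equation}
\end{Lem}

\begin{proof}
Put $y=x+\pi\in(0,2\pi)$, so that $e^{izy}$ is a multiple of $e_z$. Let
$0<\eta\le\frac12$. For $z$ in the disc $B=\{|z-iT|\le\eta T\}$ we have
$|e^{izy}-e^{-Ty}|\le\eta Tye^{-Ty/2}$, and hence
$\|e^{izy}-e^{-Ty}\|\le3\eta\|e^{-Ty}\|$. If $\lambda_m,\lambda_n\in B$,
the distance from $\varphi_m$ to $\mathbb C\varphi_n$ is therefore
$O(\eta)$, uniformly in $T$. For $m\ne n$ this distance is bounded below,
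by (\ref{riesz}). So for a small fixed $\eta$ the disc $B$ contains at most
one $\lambda_n$ and, by the reflection $x\mapsto-x$, at most one
$-\lambda_n$.

Now $B$ contains three disjoint open discs of radius $\eta T/5$, with
centers $it$, where $t=T(1+2j\eta/5)$ and $j=0,1,2$. One of them contains
no point $\pm\lambda_n$. For that $t$ we have
$|\lambda_n\pm it|\ge\eta t/10$, and (\ref{far}) follows from
$|\lambda_n|+t\le|\lambda_n\pm it|+2t$.
\end{proof}

We fix $\varepsilon$ and call $t\ge1$ {\it admissible} if it satisfies
(\ref{far}). The first assertion of the next lemma is Russell's theorem
\cite{R}, here for unconditional bases.

\begin{Lem}\label{russell}
The space $E^1$ is, with an equivalent norm, the kernel of a nonzero
functional $\psi\in(H^1)^*$. There are numbers $\beta_n$ such that
\begin{equation}\label{identity}
c_n(Df)-\lambda_nc_n(f)=\beta_n\psi(f)\qquad(f\in H^1,\ n\in\mathbb Z).
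\end{equation}
\end{Lem}

\begin{proof}
By (\ref{riesz}), the expansion of $f\in E^1$ can be differentiated term by
term. Thus $f\in H^1$, $c_n(Df)=\lambda_nc_n(f)$ and
$\|f\|_{H^1}\asymp\|f\|_{E^1}$, so $E^1$ is closed in $H^1$. For an
admissible $t$, the operator $D-it$ maps $E^1$ bijectively onto $L^2$, and
its kernel in $H^1$ is $\mathbb Ce_{it}$. Hence
$H^1=E^1\oplus\mathbb Ce_{it}$, which gives $\psi$. The left side of
(\ref{identity}) is a linear functional vanishing on $\ker\psi$, so it is a
multiple of $\psi$.
\end{proof}

From now on $w,\sigma_0,\sigma_1$ refer to this $\psi$ and to $X_0=H^1$,
$X_1=L^2$. We set
$$
s_0=1-\sigma_1,\qquad s_1=1-\sigma_0.
$$

\begin{Prop}\label{reduction}
Assertions (1)--(3) of Theorem \ref{main} hold for $0<s<1$.
\end{Prop}

\begin{proof}
Take $p=2$. By (\ref{standard}), $X_{1-s}=H^s$ and $Y_{1-s}=E^s$. If $E^s$
is closed in $H^s$, then $(\varphi_n)$ is an unconditional basic sequence
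in $H^s$ with closed span $E^s$. By Theorem \ref{abstract}, it remains to
show that $E^s$ is closed whenever $(\varphi_n)$ is an unconditional basic
sequence in $H^s$. This follows from
\begin{equation}\label{lower}
\|e_z\|_{H^s}\gtrsim(1+|z|)^s\|e_z\|\qquad(z\in\mathbb C),
\end{equation}
for then $\|f\|_{H^s}\gtrsim\|f\|_{E^s}$ on finite sums, which are dense in
$E^s$.

To prove (\ref{lower}) we may assume $|z|\ge1$. Put $h=1/|z|$ and
$I=(-\pi,\pi-h)$. The operator $f\mapsto f(\cdot+h)-f$ maps $L^2$ and $H^1$
into $L^2(I)$ with norms at most $2$ and $h$. By interpolation,
$$
|e^{izh}-1|\,\|e_z\|_{L^2(I)}\lesssim h^s\|e_z\|_{H^s}.
$$
Here $|e^{izh}-1|\gtrsim1$ because $|zh|=1$. Also
$\|e_z\|_{L^2(I)}\asymp\|e_z\|$ because $|e_z(x+h)|\le e\,|e_z(x)|$.
\end{proof}

\section{Application to nonharmonic Fourier series}

We now estimate $w$ through the generating function $F(z)=\psi(e_z)$. It is
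entire and of exponential type, since
$\|e_z\|_{H^1}\lesssim(1+|z|)e^{\pi|z|}$. For $f=e_z$, identity
(\ref{identity}) becomes the classical Lagrange formula for the
biorthogonal system:
\begin{equation}\label{lagrange}
(z-\lambda_n)c_n(e_z)=\beta_nF(z).
\end{equation}
We have $F(\lambda_n)=0$, and differentiating (\ref{lagrange}) gives
$\beta_nF'(\lambda_n)=\|e_{\lambda_n}\|$, so these zeros are simple. There
are no others, since at any other zero $z$ all the coefficients of $e_z$
would vanish.

The estimate in the next theorem takes the place of
\cite[Theorem 4.7]{IK}, whose proof also involves the functions
$e_{\pm it}$.

\begin{Thm}\label{key}
For admissible $t$,
\begin{equation}\label{wF}
w(t)^2\asymp\frac{t\sinh2\pi t}{|F(it)F(-it)|}.
\end{equation}
Moreover, $0<s_0\le s_1<1$.
\end{Thm}

\begin{proof}
Define
$$
W(t)=\Bigl(\sum_n\frac{t^2|\beta_n|^2}{t^2+|\lambda_n|^2}\Bigr)^{1/2}.
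$$
If $\psi(u)=1$, then (\ref{identity}) and the Cauchy--Schwarz inequality
give
$$
\frac{t^2|\beta_n|^2}{t^2+|\lambda_n|^2}\le|c_n(Du)|^2+t^2|c_n(u)|^2.
$$
Summing over $n$, we see that $W(t)\lesssim w(t)$.

Let $t$ be admissible and put $g_\pm=e_{\pm it}/F(\pm it)$. Since
$\psi(g_\pm)=1$ and $\|Dg_\pm\|=t\|g_\pm\|$, we have
$w(t)\le3t\|g_\pm\|$. By (\ref{lagrange}),
$c_n(g_\pm)=\beta_n/(\pm it-\lambda_n)$, so (\ref{riesz}) and (\ref{far})
give $t\|g_\pm\|\asymp W(t)$. Altogether,
\begin{equation}\label{all}
w(t)\asymp W(t)\asymp t\|g_+\|\asymp t\|g_-\|.
\end{equation}
As $\|e_{\pm it}\|^2=t^{-1}\sinh2\pi t$, this proves (\ref{wF}).

The cosine of the angle between $e_{it}$ and $e_{-it}$ is
$2\pi t/\sinh2\pi t\le\frac12$. Hence $t\|g_++g_-\|$ and $t\|g_+-g_-\|$ are
also comparable to the quantities in (\ref{all}). The coefficients of these
two vectors are
$$
c_n(g_++g_-)=\frac{-2\lambda_n\beta_n}{\lambda_n^2+t^2},\qquad
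c_n(g_+-g_-)=\frac{-2it\beta_n}{\lambda_n^2+t^2}.
$$
By (\ref{riesz}) and (\ref{far}), the functions
$$
P(t)=\sum_n\frac{t^2|\lambda_n|^2|\beta_n|^2}{(t^2+|\lambda_n|^2)^2},
\qquad
Q(t)=\sum_n\frac{t^4|\beta_n|^2}{(t^2+|\lambda_n|^2)^2}
$$
therefore satisfy $P\asymp Q\asymp W^2\asymp w^2$ at admissible points.
Each of these four functions varies by a factor of at most $16$ on
$[T,2T]$. By Lemma \ref{adm} they are comparable for all $t\ge1$.

Finally, $W^2=P+Q$, and termwise differentiation gives $t(W^2)'=2P$. So for
some $\gamma>0$,
$$
\gamma\le\frac{tW'(t)}{W(t)}=\frac{P(t)}{P(t)+Q(t)}\le1-\gamma
\qquad(t\ge1).
$$
Integrating, we get
$\tau^\gamma\lesssim w(\tau t)/w(t)\lesssim\tau^{1-\gamma}$ for
$t,\tau\ge1$. Thus $\gamma\le\sigma_0\le\sigma_1\le1-\gamma$.
\end{proof}

To compute the indices we compare $F$ with $\sin\pi z$.

\begin{Prop}\label{asymp}
If (\ref{hyp}) holds, then
$$
\log w(t)=\frac12\log t+\sum_{0<|n|\le t}\frac{\delta_n}n+O(1)
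\qquad(t\ge1).
$$
\end{Prop}

\begin{proof}
The functions $\log w(t)$, $\log t$ and $\sum_{0<|n|\le t}\delta_n/n$ vary
by a bounded amount on $[T,2T]$, so we may take $t$ large and admissible.
Put $d_n=\lambda_n-n$. Then $\sum_{n\ne0}|d_n/n|^2<\infty$, and we can fix
$N$ with $|d_n|\le|n|/2$ for $|n|>N$. By Hadamard's theorem \cite{Lev},
$$
F(z)=q(z)e^{az}\prod_{|n|>N}\Bigl(1-\frac z{\lambda_n}\Bigr)e^{z/\lambda_n},
$$
where $q$ is a polynomial of degree $2N+1$. The function $\sin\pi z$ has a
factorization of the same form, with $n$ in place of $\lambda_n$. All
exponential factors cancel when the values at $it$ and $-it$ are
multiplied. Hence
\begin{align*}
\frac{|F(it)F(-it)|}{\sinh^2\pi t}
&\asymp\prod_{|n|>N}\frac{|1+t^2/\lambda_n^2|}{1+t^2/n^2}\\
&=\prod_{|n|>N}\Bigl|1+\frac{d_n}{n+it}\Bigr|\,
\Bigl|1+\frac{d_n}{n-it}\Bigr|\,\Bigl|1+\frac{d_n}n\Bigr|^{-2}.
\end{align*}
By (\ref{wF}) the left side is comparable to $t/w(t)^2$. Take logarithms
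and use $\log|1+\zeta|=\Re\zeta+O(|\zeta|^2)$ for $|\zeta|\le\frac12$. The
error in the $n$th factor is $O(|d_n/n|^2)$, so
$$
\log\frac t{w(t)^2}
=-2\sum_{|n|>N}\frac{\delta_n}n\,\frac{t^2}{n^2+t^2}+O(1).
$$
Now replace $t^2/(n^2+t^2)$ by $1$ for $|n|\le t$ and by $0$ for $|n|>t$.
The sum changes by at most
$$
\sup_n|\delta_n|\Bigl(\sum_{|n|\le t}\frac{|n|}{t^2}
+\sum_{|n|>t}\frac{t^2}{|n|^3}\Bigr)=O(1).
$$
The missing terms with $0<|n|\le N$ also contribute $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{key} gives $0<s_0\le s_1<1$. Assertions (1)--(3) then hold for
$s=0$ by hypothesis, for $s=1$ by Lemma \ref{russell}, and for $0<s<1$ by
Proposition \ref{reduction}. Under (\ref{hyp}), Proposition \ref{asymp}
gives
$$
\frac{\log(w(\tau t)/w(t))}{\log\tau}
=\frac12+\frac1{\log\tau}\sum_{t<|n|\le\tau t}\frac{\delta_n}n
+O\Bigl(\frac1{\log\tau}\Bigr)
$$
uniformly in $t\ge1$. Since $s_0=1-\sigma_1$ and $s_1=1-\sigma_0$, this
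proves (\ref{formulas}).
\end{proof}

{\bf Examples} (after \cite{IK}). Let
$\lambda_n=n+a\operatorname{sign}n$ with $-\frac14<a<\frac14$. Kadets'
theorem \cite{Lev} shows that $(e_{\lambda_n})$ is a Riesz basis of $L^2$.
Here $w(t)\asymp t^{1/2+2a}$, so $s_0=s_1=\frac12-2a$. If instead $a$
alternates between two such values $a'\le a''$ on the blocks
$2^{2^k}<|n|\le2^{2^{k+1}}$, then $s_0=\frac12-2a''$ and
$s_1=\frac12-2a'$. Thus every pair $0<s_0\le s_1<1$ occurs.

\end{document}
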